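\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\lz}{\underline z}
\newcommand{\uz}{\overline z}
\newcommand{\lqq}{\underline q}
\newcommand{\uqq}{\overline q}

\title{Isolated singularities of fully nonlinear equations with inverse square potential and absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the behavior at the origin of the positive solutions of
$F(D^2u)+\mu|x|^{-2}u=u^p$ in a punctured ball, for every uniformly elliptic and positively
homogeneous operator $F$, every $\mu\in\R$ and every $p>1$. No symmetry is required of the
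solution or of the operator. Each solution is asymptotic to a homogeneous function times a slowly
varying factor, and we give a necessary and sufficient condition for unbounded factors to occur.
For convex operators and for both Pucci operators we obtain the full list of behaviors, critical
cases included. We also describe the set of solutions of the Dirichlet problem in a punctured domain.
\end{abstract}

\vspace{.5cm}
\noindent
\emph{2020 Mathematics Subject Classification}: 35J60, 35J75, 35B40, 35D40.

\medskip
\noindent
\emph{Keywords}: Isaacs operators; Hardy potential; isolated singularities; absorption.

\section{Introduction}

This paper deals with the positive solutions of
\begin{equation}\label{eq}
F(D^2u)+\mu\frac{u}{|x|^2}=u^p
\end{equation}
in punctured neighborhoods of the origin of $\R^N$, $N\ge2$. Here $p>1$ and $\mu$ is any real
number. Our only standing assumption is that $F$ is uniformly elliptic and positively homogeneous:
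\begin{equation}\label{H}
\M^-(X-Z)\le F(X)-F(Z)\le\M^+(X-Z),\qquad F(sX)=sF(X)
\end{equation}
for all symmetric matrices $X,Z$ and all $s\ge0$, where
$$
\M^+(X)=\Lambda\tr X^+-\lambda\tr X^-,\qquad \M^-(X)=\lambda\tr X^+-\Lambda\tr X^-
$$
are the Pucci operators with constants $0<\lambda\le\Lambda$. Unless otherwise stated, a
\emph{solution} is a positive continuous viscosity solution. We write
$$
r=|x|,\qquad \beta=\frac2{p-1},
$$
and $u\sim v$ means that $u(x)/v(x)\to1$ as $x\to0$.
\medskip

For the Laplacian the problem is well understood. We refer to \cite{BV,V} for $\mu=0$, to
\cite{GV,Ci} for $\mu$ up to the Hardy constant, and to \cite{WD,CF} for larger $\mu$. The
quasilinear analogue is treated in \cite{BVC} by comparison with radial solutions. For fully
nonlinear operators and $\mu=0$, removability theorems are proved in \cite{La1,FQ}. The isolated
singularities of $F(D^2u)=0$ were studied by Labutin \cite{La2}, and classified under \eqref{H} by
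Armstrong, Sirakov and Smart \cite{ASS1}.

The closest earlier work is that of Birindelli, Demengel and Leoni \cite{BDL2}. Let
$\tilde N_+=\frac\lambda\Lambda(N-1)+1>2$, and let $\bar\lambda=\Lambda(\tilde N_+-2)^2/4$ be the
principal eigenvalue found in \cite{BDL1}. For $F=\M^+$ and $0<\mu<\bar\lambda$, they determine all
the asymptotic behaviors of \emph{radial} solutions. Their analysis has been carried over, again for
radial solutions, to truncated Laplacians in \cite{BDL3} and to $|Du|^\alpha\M^\pm(D^2u)$ in
\cite{D}. Non radial solutions, more general operators and the case $\mu=\bar\lambda$ are left open
in \cite{BDL2}. They are still listed as open in \cite{D}, together with the case
$\mu>\bar\lambda$. We address all of these questions for equation \eqref{eq}.
\medskip

The classification is governed by one function of one variable. We show in Section 3 that for each
$\gamma\in\R$ there are a unique number $m(\gamma)$ and a unique positive function $\Phi_\gamma$,
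homogeneous of degree $-\gamma$, such that
\begin{equation}\label{defm}
F(D^2\Phi_\gamma)+m(\gamma)\frac{\Phi_\gamma}{r^2}=0\quad\hbox{in }\R^N\setminus\{0\},
\qquad\max_{\partial B_1}\Phi_\gamma=1 .
\end{equation}
The function $m$ is locally Lipschitz and tends to $-\infty$ as $|\gamma|\to\infty$. If $F$ is
rotationally invariant, then $\Phi_\gamma=r^{-\gamma}$. Equation \eqref{eq} has a solution
homogeneous of degree $-\beta$ if and only if $m(\beta)<\mu$. This solution is unique, and we call
it $U$.

A number $\gamma$ is a \emph{root} if $m(\gamma)=\mu$. It is \emph{simple} if
$|m(\gamma+\ep)-\mu|\ge c|\ep|$ for some $c>0$ and all small $|\ep|$. For a root $\gamma$ we
consider the integrals
$$
I^\pm(\gamma)=\int_0\frac{\ep\,d\ep}{|m(\gamma\pm\ep)-\mu|},
$$
of which only the convergence near $\ep=0$ matters. Both are finite at a simple root. A property
holds \emph{to the right} (\emph{left}) of $\gamma$ if it holds in some interval
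$(\gamma,\gamma+\ep)$ (respectively $(\gamma-\ep,\gamma)$). Finally, a solution $u$ is
\emph{of type $\gamma$} if $r^\beta u\to0$ as $x\to0$ and
$$
u\sim\ell(r)\,\Phi_\gamma,\qquad\hbox{where}\quad
\lim_{r\to0}\frac{\ell(\rho r)}{\ell(r)}=1\quad\hbox{locally uniformly in }\rho>0 .
$$
Our main result is the following.

\begin{theo}\label{main}
Let $F$ satisfy \eqref{H}, let $\mu\in\R$, $p>1$, and let $u$ be a solution of \eqref{eq} in a
punctured ball. Then either $m(\beta)<\mu$ and $u\sim U$, or $u$ is of type $\gamma$ for some root
$\gamma\le\beta$. In the latter case $\kappa(u)=\lim_{x\to0}u/\Phi_\gamma$ exists in $[0,\infty]$,
and:
\begin{enumerate}
\item if $\gamma<\beta$, then $\kappa(u)<\infty$ unless
\begin{equation}\label{osg}
m<\mu\ \hbox{ to the right of }\gamma\qquad\hbox{and}\qquad I^+(\gamma)=\infty ;
\end{equation}
any two solutions $u,v$ of type $\gamma$ with $\kappa(u)=\kappa(v)=\infty$ satisfy $u\sim cv$ for
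some $c>0$;
\item if $\gamma<\beta$, then $\kappa(u)>0$ whenever $I^-(\gamma)<\infty$ or $m\le\mu$ to the left
of $\gamma$;
\item if $\gamma=\beta$, then $u\le Cr^{-\beta}|\log r|^{-\beta/2}$ near $0$. If moreover $\beta$
is simple, then $m<\mu$ to the left of $\beta$, $u\ge c\,r^{-\beta}|\log r|^{-\beta/2}$ near $0$,
and $u\sim v$ for every solution $v$ of type $\beta$.
\end{enumerate}
\end{theo}

In particular, $u\sim c\,\Phi_\gamma$ with $c>0$ when $\gamma<\beta$ is simple. The next theorem
concerns existence, and shows that condition \eqref{osg} is sharp. Given a smooth bounded domain
$\Omega\ni0$ and a continuous $g\ge0$ on $\partial\Omega$, let $\mathcal D_g$ be the set of
solutions of \eqref{eq} in $\Omega\setminus\{0\}$ which take the boundary values $g$ continuously,
with the topology of locally uniform convergence.

\begin{theo}\label{exist}
Let $F$ satisfy \eqref{H}, $\mu\in\R$ and $p>1$. Then:
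\begin{enumerate}
\item $\mathcal D_g$ is totally ordered, and its elements are invariant under every orthogonal map
which preserves $F$, $\Omega$ and $g$;
\item if $g\not\equiv0$ and $x_0\in\Omega\setminus\{0\}$, then $u\mapsto u(x_0)$ is a homeomorphism
of $\mathcal D_g$ onto a point or a compact interval;
\item $\mathcal D_0$ is nonempty if and only if there is no root in $[\beta,\infty)$;
\item if $\gamma\le\beta$ is a root and $m<\mu$ to its left, there is a solution of type $\gamma$
with $\kappa(u)<\infty$. If $\gamma<\beta$ is a root and $m<\mu$ to its right, there is a solution
of type $\gamma$, and under \eqref{osg} there is one with $\kappa(u)=\infty$.
\end{enumerate}
\end{theo}

When $F$ is convex, $m$ is strictly concave. We then set $\bar\mu=\max m$ and, for $\mu\le\bar\mu$,
we denote the roots by $\tau^-\le\tau^+$. They coincide only if $\mu=\bar\mu$.

\begin{theo}\label{convex}
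Let $F$ be convex and satisfy \eqref{H}, and let $u$ be a solution of \eqref{eq} in a punctured
ball. Then:
\begin{enumerate}
\item if $\mu>\bar\mu$, or if $\mu\le\bar\mu$ and $\beta<\tau^-$, then $u\sim U$;
\item if $\mu<\bar\mu$ and $\beta=\tau^-$, then $u\sim\bar K|\log r|^{-\beta/2}\Phi_\beta$, where
$\bar K>0$ does not depend on $u$;
\item if $\mu<\bar\mu$ and $\tau^-<\beta\le\tau^+$, then $u\sim c\,\Phi_{\tau^-}$;
\item if $\mu<\bar\mu$ and $\beta>\tau^+$, then $u\sim U$, $u\sim c\,\Phi_{\tau^+}$ or
$u\sim c\,\Phi_{\tau^-}$;
\item if $\mu=\bar\mu$ and $\beta=\tau^\pm$, then $u\sim v$ for every other solution $v$, and
$C^{-1}|\log r|^{-\beta}\le r^\beta u\le C|\log r|^{-\beta/2}$ near $0$;
\item if $\mu=\bar\mu$ and $\beta>\tau^\pm$, then $u\sim U$, $u\sim c\,\Phi_{\tau^+}$ or, only when
$I^+(\tau^+)=\infty$, $u\sim c\,\Psi$, where $\Psi$ is a fixed solution of type $\tau^+$ with
$\kappa(\Psi)=\infty$.
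\end{enumerate}
All these behaviors occur, with every $c>0$. For $g\not\equiv0$, the set $\mathcal D_g$ is an arc
in cases 4 and 6, and a single point otherwise. In case 4, $u\mapsto\lim_{x\to0}u/\Phi_{\tau^+}$ is
a bijection of $\mathcal D_g$ onto $[0,\infty]$.
\end{theo}

For the Pucci operators everything is explicit. Put $(a,b)=(\Lambda,\lambda)$ for $\M^+$ and
$(a,b)=(\lambda,\Lambda)$ for $\M^-$. Evaluating $\M^\pm$ on $r^{-\gamma}$ gives
\begin{equation}\label{mpucci}
m(\gamma)=\begin{cases}
\gamma\,\big(b(N-1)-a(\gamma+1)\big)&\hbox{if }\gamma\ge0,\\
\gamma\,\big(a(N-1)-b(\gamma+1)\big)&\hbox{if }-1\le\gamma\le0,\\
a\gamma\,(N-2-\gamma)&\hbox{if }\gamma\le-1.
\end{cases}
\end{equation}

\begin{theo}\label{pucci}
Let $F=\M^\pm$, $\mu\in\R$ and $p>1$. Every solution of \eqref{eq} in a punctured ball has one of
the following behaviors:
\begin{enumerate}
\item $u\sim(\mu-m(\beta))^{\beta/2}\,r^{-\beta}$, if $m(\beta)<\mu$;
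\item $u\sim c\,r^{-\gamma}$, if $\gamma<\beta$ is a root;
\item $u\sim c\,r^{-\gamma}|\log r|$, if $\gamma<\beta$ is a root at which the right derivative of
$m$ vanishes;
\item $u\sim\big(\beta\,m'(\beta)/2\big)^{\beta/2}\,r^{-\beta}|\log r|^{-\beta/2}$, if
$m(\beta)=\mu$ and $m'(\beta)>0$;
\item $u\sim\big(a\beta(\beta+1)\big)^{\beta/2}\,r^{-\beta}|\log r|^{-\beta}$, if $m(\beta)=\mu$
and $m'(\beta)=0$.
\end{enumerate}
Each behavior occurs, with every $c>0$, whenever its condition is satisfied.
\end{theo}

For $F=\M^+$, $\tilde N_+>2$ and $0<\mu<\bar\lambda=\bar\mu$, this is the list of \cite{BDL2},
which therefore holds for all solutions. The operator $\M^-$ can behave quite differently. If
$\tilde N_+<2$, its function $m$ has two positive local maxima. For small $\mu>0$ and $p$ close to
$1$ there are then five behaviors, and in two of them $u$ tends to zero at the origin.
\medskip

Section 2 contains the comparison results, the main one being that the quotient of two solutions
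has a limit at the origin. The use of the extrema of a quotient on spheres, together with the
Harnack inequality and blow-up, comes from \cite{GS,FP,ASS1,ASS2}. In Section 3 we construct $m$.
The view of homogeneous solutions as principal eigenfunctions on the sphere is that of \cite{ASS1}.

Theorem \ref{main} is proved in Section 4. For a radial solution, the Emden--Fowler variables used
in \cite{BDL2} lead to a Riccati equation for $-ru'/u$. In its place we attach two local exponents
to a solution on each annulus, and we show that they satisfy discrete Riccati inequalities. Section
5 contains the proof of Theorem \ref{exist}, and Section 6 those of Theorems \ref{convex} and
\ref{pucci}.

For a general operator, we do not identify the factor $\ell$ at every non simple root. Remark
\ref{examples} shows that no short list can do so: $\ell$ can be any real power of $|\log r|$, and
the number of types can be arbitrarily large. The degenerate operators of \cite{BDL3,D} are not
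considered here.

\section{Comparison principles}

Throughout the paper $t=-\log r$, $\Sigma_t=\partial B_{e^{-t}}$, and
$$
\LL[u]=r^2F(D^2u)+\mu u,\qquad Y_u=r^2u^{p-1},\qquad u_s(x)=e^{-\beta s}u(e^{-s}x).
$$
Equation \eqref{eq} reads $\LL[u]=Y_uu$. If $u$ is a solution, so is $u_s$, while $cu$ is a
supersolution for $c\ge1$ and a subsolution for $0\le c\le1$. The function $Cr^{-\beta}$ is a
supersolution for large $C$. We use the following standard facts, see \cite{CC,CIL,QS} and
\cite[Section 2]{ASS1}.

\begin{itemize}
\item[(A)] If $F(D^2v)\ge f_1$ and $F(D^2w)\le f_2$, all functions being continuous, then
$\M^-(D^2(w-v))\le f_2-f_1$. Viscosity inequalities are stable under locally uniform limits.

\item[(B)] If $z\ge0$ and $\M^-(D^2z)\le Cz$ in a domain, then $z>0$ or $z\equiv0$. If $z\ge0$,
$\M^-(D^2z)\le Cz+\delta$ and $\M^+(D^2z)\ge-Cz-\delta$, then $\sup_Kz\le C_K(\inf_Kz+\delta)$ on
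compact subsets $K$. Bounded solutions of $F(D^2u)=f$, with $f$ bounded and continuous, satisfy
interior $C^{1,\alpha}$ estimates. Their modulus of continuity at a smooth boundary is controlled
by these bounds and by that of the boundary data. They are $C^2$ if $F$ is convex and $f$ is
H\"older continuous.

\item[(C)] Let $\underline u\le\overline u$ be a continuous sub- and supersolution of
$F(D^2u)=f(x,u)$ in a smooth bounded domain, with $f$ continuous and Lipschitz in $u$. For any
continuous boundary datum between them, monotone iteration gives a solution between them. By
exhaustion, the same holds in $\Omega\setminus\{0\}$ and in $\R^N\setminus\{0\}$. In the last case,
iterating from $\underline u$ with data $\underline u$ gives the smallest solution between
$\underline u$ and $\overline u$.
\end{itemize}

By (B) and scaling, if $v>0$ and $\LL[v]=Av$ near $0$, with $A$ continuous and bounded, then
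\begin{equation}\label{grad}
r|Dv|\le Cv
\end{equation}
for small $r$, where $C$ depends only on $N,\lambda,\Lambda,\mu$ and $\sup|A|$. In particular
$\max_{\Sigma_t}v\le C\min_{\Sigma_t}v$, and the functions $v(e^{-t}x)/\max_{\Sigma_t}v$ have
positive subsequential limits in $\R^N\setminus\{0\}$ as $t\to\infty$.

A function $M$ of one variable is \emph{quasiconvex} if $M(t)\le\max\{M(t'),M(t'')\}$ whenever
$t'<t<t''$. If $M$ is quasiconvex and $M(t')<M(t'')$ for some $t'<t''$, then $M$ is nondecreasing
beyond $t''$. Hence a quasiconvex function on a half-line is eventually monotone.

\begin{lemma}\label{touch}
Let $v,w>0$ satisfy $\LL[v]\ge Av$ and $\LL[w]\le Bw$, all functions being continuous. If $v/w$ has
a local maximum at $x_0\neq0$, then $A(x_0)\le B(x_0)$. If $A\ge B$ in an annulus centered at $0$,
then $t\mapsto\max_{\Sigma_t}v/w$ is quasiconvex in the corresponding interval.
\end{lemma}

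\begin{proof}
Let $c=v(x_0)/w(x_0)$ and $z=cw-v$. By (A),
\begin{equation}\label{z}
r^2\M^-(D^2z)\le(B-\mu)z+(B-A)v .
\end{equation}
The zero function touches $z$ from below at $x_0$, which gives the first claim. If $A\ge B$, the
strong maximum principle shows that $v/w$ is constant near each local maximum point. This gives the
second claim.
\end{proof}

The next statement is \cite[Proposition 2.1]{BDL2}, adapted to viscosity solutions which may vanish
on the boundary.

\begin{prop}\label{comp}
Let $\omega$ be a bounded open set with $0\notin\overline\omega$. Let $u,v\in C(\overline\omega)$
be a sub- and a supersolution of \eqref{eq}, positive in $\omega$. If $u\le v$ on $\partial\omega$,
then $u\le v$ in $\omega$. The same holds in $\Omega\setminus\{0\}$ if $u\le v$ on $\partial\Omega$
and $\limsup_{x\to0}u/v\le1$.
\end{prop}

\begin{proof}
Let $K\subset\omega$ be compact, $c=\max\{1,\max_Ku/v\}$ and $z=u-cv$. The set $\{z>0\}$ lies in
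$\omega\setminus K$, and there $\M^+(D^2z)\ge-Cz$, with $C$ independent of $K$. If
$|\omega\setminus K|$ is small, the Alexandrov--Bakelman--Pucci estimate gives $z\le0$. If $c>1$,
then $u/v$ has an interior maximum at which $Y_u>Y_v$, contrary to Lemma \ref{touch}. For the last
claim, compare $u$ with $(1+\ep)v$ outside a small ball.
\end{proof}

We shall need the Keller--Osserman bound. Let $u$ be a solution in $B_\rho(x_0)$, with
$\rho=|x_0|/2$, and let $w=A\rho^\beta(\rho^2-|x-x_0|^2)^{-\beta}$. Since
$|D^2w|+w/r^2\le CA^{1-p}w^p$, the function $w$ is a supersolution for large $A$. By comparison,
\begin{equation}\label{KO}
u(x_0)\le C|x_0|^{-\beta},\qquad C=C(N,\lambda,\Lambda,\mu,p).
\end{equation}
Thus $Y_u$ is bounded near $0$, and solutions satisfy \eqref{grad} with a universal constant.

\begin{theo}\label{ratio}
Let $v,w>0$ satisfy $\LL[v]=Av$ and $\LL[w]=Bw$ in a punctured ball, with $A,B$ continuous and
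bounded. Assume that $A\ge B$, or that $v$ and $w$ both solve \eqref{eq}. Then $v/w$ has a limit in
$[0,\infty]$ as $x\to0$. The same holds as $|x|\to\infty$ in the exterior of a ball.
\end{theo}

\begin{proof}
Let $M(t)=\max_{\Sigma_t}v/w$. If $A\ge B$, then $M$ has a limit $c$ by Lemma \ref{touch}. If $v,w$
solve \eqref{eq} and $v/w$ does not tend to $1$, we may exchange them so that $\limsup M>1$. By
Proposition \ref{comp}, $\max\{M,1\}$ is quasiconvex, so $M$ has a limit $c>1$.

If $c=0$ or $c=\infty$, we conclude by \eqref{grad}. Otherwise $z=cw-v$ satisfies
$r^2\M^-(D^2z)\le C|z|$. This follows from \eqref{z} in the first case. In the second it follows
from \eqref{KO}, because $cw$ is a supersolution. Any subsequential limit of
$z(e^{-t}x)/\max_{\Sigma_t}w$ satisfies the same inequality in $\R^N\setminus\{0\}$, is
nonnegative, and vanishes at a point of $\partial B_1$. It is therefore identically zero, and
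$v/w\to c$. The proof at infinity is the same.
\end{proof}

Most of our barriers are built with the following lemma.

\begin{lemma}\label{mult}
Let $v>0$ satisfy $\LL[v]=Av$ and \eqref{grad}, and let $w=ve^{\psi(t)}$, with $\psi\in C^2$ and
$|\psi'|\le1$. Then, in the viscosity sense,
$$
\big(A+\lambda(\psi'')^+-\Lambda(\psi'')^--C_1|\psi'|\big)w\le\LL[w]\le
\big(A+\Lambda(\psi'')^+-\lambda(\psi'')^-+C_1|\psi'|\big)w,
$$
where $C_1$ depends only on $N$, $\Lambda$ and the constant in \eqref{grad}.
\end{lemma}

\begin{proof}
If $\varphi$ touches $w$ at a point, then $\tilde\varphi=\varphi e^{-\psi}$ touches $v$ from the
same side, and $D\tilde\varphi=Dv$ there. At that point
$$
r^2\frac{D^2\varphi}{\varphi}=r^2\frac{D^2\tilde\varphi}{\tilde\varphi}
+\psi''\,\frac{x\otimes x}{r^2}+O(|\psi'|),
$$
and it remains to apply \eqref{H}.
\end{proof}

\section{Homogeneous solutions}

It is useful to add to \eqref{defm} a potential $V\in C^1(\partial B_1)$, extended as a function
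homogeneous of degree $0$. We write $\|\cdot\|$ for the sup norm on $\partial B_1$, and we omit $V$
from the notation when $V=0$.

\begin{prop}\label{hom}
For every $\gamma$ and $V$ there are a unique number $m=m(\gamma,V)$ and a unique positive function
$\Phi=\Phi_{\gamma,V}$, homogeneous of degree $-\gamma$ and with $\|\Phi\|=1$, such that
$\LL[\Phi]=(\mu-m+V)\Phi$. They do not depend on $\mu$. Moreover:
\begin{enumerate}
\item $\min V\le m(\gamma,V)-m(\gamma)\le\max V$, and $m(\gamma)\to-\infty$ as $|\gamma|\to\infty$;
\item for $|\gamma|,|\gamma'|,\|V\|,\|V'\|$ in a bounded set,
$$
|m(\gamma,V)-m(\gamma',V')|+\|\log\Phi_{\gamma,V}-\log\Phi_{\gamma',V'}\|
\le C_0\big(|\gamma-\gamma'|+\|V-V'\|\big);
$$
\item if $F$ is convex, then $m(\gamma,V)+\lambda\gamma^2$ is concave in $(\gamma,V)$;
\item equation \eqref{eq} has a solution $U$ homogeneous of degree $-\beta$ if and only if
$m(\beta)<\mu$, and $U$ is unique.
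\end{enumerate}
\end{prop}

\begin{proof}
We use the vanishing discount method. Choose $k,K$ such that
$1\le r^{\gamma+2}F(D^2r^{-\gamma})+k-V\le K$. For $\ep>0$, the functions $r^{-\gamma}$ and
$K^{1/\ep}r^{-\gamma}$ are a sub- and a supersolution of
$$
r^2F(D^2w)+(k-V)w=(r^\gamma w)^\ep w\quad\hbox{in }\R^N\setminus\{0\}.
$$
The maps $w\mapsto\rho^\gamma w(\rho\,\cdot)$ preserve the equation and both barriers. Hence the
smallest solution $w_\ep$ between the barriers is homogeneous of degree $-\gamma$. Since
$1\le(r^\gamma w_\ep)^\ep\le K$, estimate \eqref{grad} holds uniformly in $\ep$. Along a sequence
$\ep\to0$, therefore, $(r^\gamma w_\ep)^\ep$ tends uniformly to a constant $k'$, and
$w_\ep/\|w_\ep\|$ tends to a function $\Phi$ as required, with $m=k-k'$.

A quotient of positive functions with the same homogeneity attains its extrema. So Lemma
\ref{touch} shows that, for $w>0$ homogeneous of degree $-\gamma$,
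\begin{equation}\label{test}
r^2F(D^2w)+kw\le Vw\quad\Longrightarrow\quad k\le m,
\end{equation}
and the same holds with both inequalities reversed. This gives the uniqueness of $m$, and that of
$\Phi$ follows from the strong maximum principle. Taking $w=\Phi_\gamma$ and $w=r^{-\gamma}$, we get
statement 1. We also see that $m$, and with it the constant in \eqref{grad} for $\Phi_{\gamma,V}$,
is bounded on bounded sets.

For statement 2 we may assume $\delta=|\gamma-\gamma'|+\|V-V'\|\le1$. Let
$w=r^{\gamma'-\gamma}\Phi_{\gamma',V'}$. Lemma \ref{mult} and \eqref{test} give the estimate for
$m$. Let $c=\max\Phi_{\gamma,V}/w$, so that $1\le c\le C$. The function $z=cw-\Phi_{\gamma,V}\ge0$
vanishes at a point of $\partial B_1$. Near $\partial B_1$ it satisfies
$\M^-(D^2z)\le C(z+\delta)$ and $\M^+(D^2z)\ge-C(z+\delta)$. By (B), $\|z\|\le C\delta$. Hence
$c\le1+C\delta$, and the estimate for $\Phi$ follows.

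If $F$ is convex, the functions $\Phi^i=\Phi_{\gamma_i,V_i}$, $i=0,1$, are $C^2$. For $0<s<1$, let
$w=(\Phi^0)^{1-s}(\Phi^1)^s$ and $\xi=D\log(\Phi^1/\Phi^0)$. Then
$$
\frac{D^2w}w=(1-s)\frac{D^2\Phi^0}{\Phi^0}+s\frac{D^2\Phi^1}{\Phi^1}-s(1-s)\,\xi\otimes\xi,
\qquad r|\xi|\ge|\gamma_1-\gamma_0| .
$$
Statement 3 follows from convexity, \eqref{H} and \eqref{test}.

If $m(\beta)<\mu$, small and large multiples of $\Phi_\beta$ are sub- and supersolutions of
\eqref{eq}, and the smallest solution between them is homogeneous. Conversely, at a maximum point
of $U/\Phi_\beta$ we have $0<Y_U\le\mu-m(\beta)$. Uniqueness follows from Lemma \ref{touch}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove the basic alternative. Its version at infinity will be used in Section 5.

\begin{prop}\label{alt}
If $u$ is a solution in a punctured ball, then either $m(\beta)<\mu$ and $u\sim U$, or $u$ is of
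type $\gamma$ for a root $\gamma\le\beta$. If $u$ is a solution outside a ball, then either
$m(\beta)<\mu$ and $u/U\to1$ at infinity, or there is a root $\gamma\ge\beta$.
\end{prop}

\begin{proof}
If $m(\beta)<\mu$, then $u/U$ has a finite limit $c$, by Theorem \ref{ratio} and \eqref{KO}. The
function $cU=\lim_{s\to\infty}u_s$ satisfies \eqref{eq}, so $c\in\{0,1\}$. If $m(\beta)\ge\mu$,
then $\LL[\Phi_\beta]\le0$, and in the same way $u/\Phi_\beta$ has a limit $c$ such that
$c\,\Phi_\beta$ satisfies \eqref{eq}. This forces $c=0$. We may thus assume $Y_u\to0$.

The function $f(t)=\log\max_{\Sigma_t}u$ is Lipschitz for large $t$. Let $\sigma\in\R$. By Lemma
\ref{touch}, $\max_{\Sigma_t}u/\Phi_\sigma$ is quasiconvex if $m(\sigma)\ge\mu$, and
$\max_{\Sigma_t}\Phi_\sigma/u$ is quasiconvex for large $t$ if $m(\sigma)<\mu$. In both cases, by
\eqref{grad}, $f(t)-\sigma t$ differs by at most $C$ from an eventually monotone function, where
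$C$ is locally uniform in $\sigma$.

Consequently $f(t)-\sigma t$ cannot be unbounded both above and below, and so $f(t)/t$ has a finite
limit $\gamma$. By \eqref{KO}, $\gamma\le\beta$. The monotone function must increase for
$\sigma<\gamma$ and decrease for $\sigma>\gamma$. Letting $\sigma\to\gamma$ from both sides, we get
$$
\limsup_{t\to\infty}|f(t+s)-f(t)-\gamma s|\le2C\qquad\hbox{for every }s\in\R .
$$
Hence every subsequential limit $h$ of $e^{-f(t)}u(e^{-t}x)$ satisfies
$$
\LL[h]=0,\qquad C^{-1}\le r^\gamma h\le C\qquad\hbox{in }\R^N\setminus\{0\}.
$$
Fix $\rho>0$ and let $Q(x)=\rho^\gamma h(\rho x)/h(x)$. By Theorem \ref{ratio}, $Q$ has limits at
$0$ and at infinity. The products
$$
Q(x)Q(\rho x)\cdots Q(\rho^{n-1}x)=\rho^{n\gamma}h(\rho^nx)/h(x)
$$
lie in $[C^{-2},C^2]$ for all $n$ and $x$, so both limits equal $1$. Lemma \ref{touch}, applied to
$Q$ and $1/Q$, gives $Q\equiv1$. Thus $h$ is homogeneous, and by uniqueness $m(\gamma)=\mu$ and
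$h=\Phi_\gamma$. This says that $u$ is of type $\gamma$, with
$\ell(r)=r^\gamma\max_{\partial B_r}u$.

At infinity we argue in the same way with $t\to-\infty$. Now \eqref{KO} gives $\gamma\ge\beta$.
\end{proof}

In the rest of this section $u$ is of type $\gamma$. The limit $\kappa(u)$ exists by Theorem
\ref{ratio}, and by definition
\begin{equation}\label{dil}
u_s\sim e^{(\gamma-\beta)s}u\qquad\hbox{for every }s\in\R .
\end{equation}
For $|q|\le1$ we set
$$
G(q)=\mu-m(\gamma+q),\qquad
\lz(t,q)=\min_{\Sigma_t}\log\frac u{\Phi_{\gamma+q}},\qquad
\uz(t,q)=\max_{\Sigma_t}\log\frac u{\Phi_{\gamma+q}} .
$$
Let $C_0$ be the constant of Proposition \ref{hom} for exponents in $[\gamma-1,\gamma+1]$ and
$\|V\|\le1$. Fix $T\ge4\max\{1,C_0\}$ and put $t_j=jT$. The function
$q\mapsto\lz(t_{j+1},q)-\lz(t_j,q)$ has all its difference quotients in $[-T-2C_0,-T+2C_0]$, and
its value at $q=0$ tends to $0$ as $j\to\infty$. For large $j$ it therefore has a unique zero
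$\lqq_j$. We have $\lqq_j\to0$ and
\begin{equation}\label{incr}
\lz(t_{j+1},q)-\lz(t_j,q)=T'\,(\lqq_j-q),\qquad\hbox{where }|T'-T|\le2C_0\le T/2 .
\end{equation}
We define $\uqq_j$ from $\uz$ in the same way, and it satisfies the analogous identity. The numbers
$\gamma+\lqq_j$ and $\gamma+\uqq_j$ are the local exponents of $u$. The next proposition controls
how they change from one annulus to the next.

\begin{prop}\label{ricc}
There are $\eta>0$, independent of $T$, and $C_T>0$ such that the following holds for all large
$j$. Let $|q|\le1$, $\|V\|\le1$, $0<d\le1$ and
$$
E=\mu-m(\gamma+q,V)+V-Y_u .
$$
In {\rm(i)} and {\rm(ii)} the bounds on $E$ are required for $t_j\le t\le t_{j+2}$.
\begin{itemize}
\item[\rm(i)] Let $4C_0\|V\|\le\eta Td$. If $E\ge d$ and $\lqq_j\le q$, then
$\lqq_{j+1}\le q-\eta d$. If $E\le-d$ and $\uqq_j\ge q$, then $\uqq_{j+1}\ge q+\eta d$.
\item[\rm(ii)] Let $V=0$. If $E\le d$ and $\uqq_{j+1}\le q\le\uqq_j$, then
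$\uqq_j-\uqq_{j+1}\le C_Td$. If $E\ge-d$ and $\lqq_j\le q\le\lqq_{j+1}$, then
$\lqq_{j+1}-\lqq_j\le C_Td$.
\item[\rm(iii)] If $q<0$ and $E\ge0$ in $B_{e^{-t}}\setminus\{0\}$, then
$\lz(t+s,0)-\lz(t,0)\ge qs-2C_0(|q|+\|V\|)$ for all $s>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\psi=3\eta d\sqrt{1+(t-t_{j+1})^2}$ and $w=\Phi_{\gamma+q,V}\,e^{-\psi}$. If $E\ge d$ and
$\eta$ is small, Lemma \ref{mult} gives $\LL[w]\ge Y_uw$. Setting
$f(t)=\min_{\Sigma_t}\log(u/w)$, we see that $-f$ is quasiconvex on $[t_j,t_{j+2}]$. Moreover
$|f-\lz(\cdot,q)-\psi|\le C_0\|V\|$. Since $3\eta d(T-1)-2C_0\|V\|\ge\frac32\eta Td$, it follows
that
$$
f(t_i)-f(t_{j+1})\ge\lz(t_i,q)-\lz(t_{j+1},q)+\tfrac32\eta Td\qquad\hbox{for }i=j,\ j+2 .
$$
As $\lqq_j\le q$, the case $i=j$ gives $f(t_j)>f(t_{j+1})$. Therefore $f(t_{j+2})\le f(t_{j+1})$.
The case $i=j+2$ and \eqref{incr} now give $\lqq_{j+1}-q\le-\eta d$. The second claim is proved in
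the same way, with $w=\Phi_{\gamma+q,V}\,e^{\psi}$ and maxima in place of minima.

(ii) Let $f=\uz(\cdot,q)$. By \eqref{incr}, $f(t_{j+1})\ge\max\{f(t_j),f(t_{j+2})\}$, and the number
$\alpha=f(t_{j+1})-\min\{f(t_j),f(t_{j+2})\}$ satisfies
$$
\tfrac14T(\uqq_j-\uqq_{j+1})\le\alpha\le\tfrac32T(\uqq_j-\uqq_{j+1}).
$$
In particular $\alpha$ is small for large $j$. Suppose that the minimum is $f(t_j)$, and let
$$
\chi(t)=\frac{1-e^{-k(t-t_j)}}{1-e^{-2kT}},\qquad k=\frac{C_1+1}\lambda .
$$
Then $\lambda\chi''+C_1|\chi'|\le-c_T<0$ on $[t_j,t_{j+2}]$. If $\alpha>d/c_T$, Lemma \ref{mult}
shows that $w=\Phi_{\gamma+q}e^{\alpha\chi}$ satisfies $\LL[w]\le Y_uw$, so $f-\alpha\chi$ is
quasiconvex. But this function is at most $f(t_j)$ at both endpoints, and larger than $f(t_j)$ at
$t_{j+1}$. Hence $\alpha\le d/c_T$. If the minimum is $f(t_{j+2})$, we reflect $\chi$ about
$t_{j+1}$. For the second claim we take $f=-\lz(\cdot,q)$ and $w=\Phi_{\gamma+q}e^{-\alpha\chi}$.

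(iii) The function $s\mapsto\max_{\Sigma_{t+s}}\Phi_{\gamma+q,V}/u$ is positive, quasiconvex and
tends to $0$. So it is nonincreasing, and we conclude by statement 2 of Proposition \ref{hom}.
\end{proof}

When $\gamma<\beta$, we fix $\sigma>0$ such that $Y_u\le e^{-\sigma t}$ for large $t$.

\subsection{Proof of 1.}

Suppose first that $G(q)\le0$ for arbitrarily small $q>0$. For these $q$, the function
$\uz(\cdot,q)$ is quasiconvex and tends to $-\infty$, so it is nonincreasing. Letting $q\to0$, we
find that $\uz(\cdot,0)$ is nonincreasing, and $\kappa(u)<\infty$.

Suppose next that $0<G\le1$ in $(0,q_0]$ and that $\int_0^{q_0}q\,dq/G(q)<\infty$. Recall that
$G(0)=0$ and that $G$ has Lipschitz constant $C_0$. Choose $0<\theta\le\eta/2$ such that
$1-\theta C_0\ge\max\{\frac12,e^{-\sigma T}\}$. Choose $J$ so large that $\lqq_J\le q_0$ and
$2e^{-\sigma t_J}\le G(q_0)$, and define
$$
Q_J=q_0,\qquad Q_{j+1}=Q_j-\theta\,G(Q_j).
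$$
Then $Q_{j+1}\ge Q_j/2$, and $|G-G(Q_j)|\le\theta C_0G(Q_j)$ in $[Q_{j+1},Q_j]$. It follows that
$G(Q_j)\ge2e^{-\sigma t_j}$ for all $j\ge J$, and that
$$
\frac\theta3\sum_{j\ge J}Q_j\le\sum_{j\ge J}\int_{Q_{j+1}}^{Q_j}\frac{q\,dq}{G(q)}<\infty .
$$
Proposition \ref{ricc}(i), with $q=Q_j$, $V=0$ and $d=G(Q_j)/2$, gives $\lqq_j\le Q_j$ by
induction. By \eqref{incr}, $\lz(t_j,0)$ is bounded above, and again $\kappa(u)<\infty$. These two
cases cover all those in which \eqref{osg} fails.

Finally, let $u,v$ be of type $\gamma<\beta$, with $\kappa(v)=\infty$. Fix $t'<t''$ such that
$\max_{\Sigma_{t'}}v/\Phi_\gamma<\max_{\Sigma_{t''}}v/\Phi_\gamma$. As $s\to\infty$ we have
$u_s=\delta_s(\Phi_\gamma+o(1))$ locally uniformly, with $\delta_s\to0$. So, for a large $s$, the
function $M(t)=\max_{\Sigma_t}v/u_s$ satisfies $1<M(t')<M(t'')$. Since $\max\{M,1\}$ is
quasiconvex, $M>1$ beyond $t''$. By Theorem \ref{ratio} and \eqref{dil}, $\lim v/u>0$. If also
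$\kappa(u)=\infty$, we exchange $u$ and $v$ and see that this limit is finite.
\hfill$\Box$

\subsection{Proof of 2.}

Suppose that $m\le\mu$ to the left of $\gamma$. If $j$ is large and
$\lqq_j<\min\{0,\lqq_{j+1}\}$, Proposition \ref{ricc}(ii) applies with $q=\lqq_j$ and
$d=e^{-\sigma t_j}$. In all cases, therefore, the negative parts satisfy
$$
(\lqq_j)^-\le(\lqq_{j+1})^-+C_Te^{-\sigma t_j}.
$$
Since $\lqq_j\to0$, we get $(\lqq_j)^-\le Ce^{-\sigma t_j}$, and $\kappa(u)>0$ by \eqref{incr}.

If $I^-(\gamma)<\infty$, the Lipschitz function $m-\mu$ has no zero to the left of $\gamma$. It
remains to treat the case $m>\mu$. Define $Q_j$ as above, with $|G(-q)|$ in place of $G(q)$ and
$\theta=\min\{\eta,1/(2C_0)\}$, starting from a large $J$ with $\uqq_J\ge-q_0$. As before,
$\sum Q_j<\infty$. Since $Y_u\ge0$, Proposition \ref{ricc}(i) applies with $q=-Q_j$ and
$d=|G(-Q_j)|$, and gives $\uqq_j\ge-Q_j$ by induction. Hence $\kappa(u)>0$.
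\hfill$\Box$

\subsection{Proof of 3.}

Let $\gamma=\beta$, so that $\kappa(u)=0$. For $w=A(t^{-\beta/2}+\ep)\Phi_\beta$ and large $t$,
Lemma \ref{mult} gives $\LL[w]\le Cw/t$, while $Y_w\ge cA^{p-1}/t$. Both bounds are uniform in
$\ep>0$. For large $A$, then, $w$ is a supersolution in a fixed punctured ball and lies above $u$
on its boundary. Applying Proposition \ref{comp} and letting $\ep\to0$, we obtain the upper bound.

The last paragraph of the proof of 2 did not use that $\gamma<\beta$. Since $\kappa(u)=0$, it shows
that $m<\mu$ to the left of $\beta$ if $\beta$ is simple.

Set
\begin{equation}\label{y}
y(t)=e^{(p-1)\uz(t,0)},\qquad\tilde y(t)=e^{(p-1)\lz(t,0)},\qquad W=r^2\Phi_\beta^{p-1}\le1 .
\end{equation}
The function $y$ is quasiconvex and tends to $0$, so it is nonincreasing. Hence $Y_u\le y(t)W$ in
$B_{e^{-t}}\setminus\{0\}$. Also, $\tilde y(t)/y(t)\to1$ and $y(t+s)/y(t)\to1$ as $t\to\infty$. We
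claim that, for $n\ge1$,
\begin{equation}\label{low}
m(\beta-\ep)\le\mu-c\,\ep^n\ \hbox{ for small }\ep>0\quad\Longrightarrow\quad
u\ge c'\,t^{-n\beta/2}\Phi_\beta\ \hbox{ for large }t .
\end{equation}
Indeed, Proposition \ref{ricc}(iii) with $V=0$ and $q=-(y(t)/c)^{1/n}$ gives
$$
\tilde y(t+1)^{-1/n}\le\tilde y(t)^{-1/n}e^{Cy(t)^{1/n}}\le\tilde y(t)^{-1/n}+C',
$$
whence $\tilde y(t)^{-1/n}\le C''t$. The case $n=1$ is the required lower bound.

Let now $\beta$ be simple and let $u,v$ be of type $\beta$. Then $L=\lim u/v$ exists in
$(0,\infty)$. Suppose that $L>1$. Then $Y_u-Y_v\ge c/t$ for $t\ge t^*$, with some $t^*\ge1$. For
$R>t^*$, the function $\psi=\ep\log(t/R+R/t)$ satisfies $|\psi'|+|\psi''|\le C\ep/t$, with $C$
independent of $R$. If $\ep$ is small, Lemmas \ref{mult} and \ref{touch} show that $u/(ve^\psi)$
has no local maximum in $\{t>t^*\}$. But this quotient tends to $0$ at the origin and, for large
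$R$, it is small on $\Sigma_{t^*}$ and close to $2^{-\ep}L$ on $\Sigma_R$. This contradiction gives
$L\le1$, and $L=1$ by symmetry.
\hfill$\Box$

\section{Proof of Theorem \ref{exist}}

\subsection{Proof of 1.}

Let $u,v\in\mathcal D_g$. By Theorem \ref{ratio} we may assume that $\lim_{x\to0}u/v\le1$, and
then $u\le v$ by Proposition \ref{comp}. By the strong maximum principle, either $u<v$ in
$\Omega\setminus\{0\}$ or $u\equiv v$. The same argument shows that
\begin{equation}\label{uniq}
u,v\in\mathcal D_g,\quad u\sim v\quad\Longrightarrow\quad u\equiv v .
\end{equation}
If an orthogonal map $O$ preserves $F$, $\Omega$ and $g$, then $u\circ O\in\mathcal D_g$. It has
the same maximum as $u$ on small spheres, so it coincides with $u$.
\hfill$\Box$

\subsection{Proof of 2.}

By (C), applied to $0$ and $Cr^{-\beta}$, and by the strong maximum principle, $\mathcal D_g$ is
nonempty. By \eqref{KO} and Proposition \ref{comp}, its elements lie below a fixed multiple of
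$r^{-\beta}$. So $\mathcal D_g$ is compact by (B). The map $u\mapsto u(x_0)$ is continuous and
injective, and it remains to show that its image is connected.

Let $v<w$ belong to $\mathcal D_g$, and let $v(x_0)<k<w(x_0)$. For $0\le\theta\le1$, solve
\eqref{eq} in $\Omega\setminus\overline B_{1/n}$ with boundary data $(1-\theta)v+\theta w$. The
solution lies between $v$ and $w$. It is unique by Proposition \ref{comp}, and so it depends
continuously on $\theta$ by compactness. For some $\theta$ its value at $x_0$ is $k$. Letting
$n\to\infty$ along a subsequence, we obtain $u\in\mathcal D_g$ with $u(x_0)=k$.
\hfill$\Box$

\subsection{Proof of 3.}

Suppose that $\gamma\ge\beta$ is a root and $u\in\mathcal D_0$. Then $u/\Phi_\gamma\to0$ at the
origin, by \eqref{KO} if $\gamma>\beta$ and by Proposition \ref{alt} if $\gamma=\beta$. Hence
$u/\Phi_\gamma$ has an interior maximum, contrary to Lemma \ref{touch}.

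Suppose that there is no root in $[\beta,\infty)$. Then $m(\beta)<\mu$. For $0<\ep<1/2$, let
$u^\ep$ be a solution in $\Omega\setminus\{0\}$ with $\ep U\le u^\ep\le U$ and $u^\ep=\ep U$ on
$\partial\Omega$. By Proposition \ref{alt}, $u^\ep\sim U$. Along a sequence $\ep\to0$, the functions
$u^\ep$ converge locally uniformly in $\overline\Omega\setminus\{0\}$, either to an element of
$\mathcal D_0$ or to $0$. In the second case
$$
\rho_\ep=\max\{|x|:\ u^\ep(x)\ge U(x)/2\}\to0 .
$$
A subsequence of $\rho_\ep^\beta u^\ep(\rho_\ep x)$ then tends to a solution $v$ in
$\R^N\setminus\{0\}$ with $v\le U/2$ for $r\ge1$. It is positive, since equality holds at a point
of $\partial B_1$. This contradicts the second part of Proposition \ref{alt}.
\hfill$\Box$

\subsection{Proof of 4.}

If $\gamma'\le\beta$ and $d=\mu-m(\gamma')>0$, then $\delta\Phi_{\gamma'}$ is a subsolution in
$B_1\setminus\{0\}$ whenever $\delta^{p-1}\le d$. Every positive multiple of $\Phi_\gamma$ is a
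supersolution.

Let $m<\mu$ in $[\gamma',\gamma)$. For small $\delta$ there is a solution with
$\delta\Phi_{\gamma'}\le u\le\Phi_\gamma$ in $B_1\setminus\{0\}$. The first alternative of
Proposition \ref{alt} is excluded, so the type of $u$ is a root in $[\gamma',\gamma]$. Hence it is
$\gamma$, and $\kappa(u)\le1$.

Let now $m<\mu$ in $(\gamma,\gamma']$, with $\gamma'<\beta$. Put
$c_0=\min_{\partial B_1}\Phi_\gamma$, and fix $R\ge1$ such that $c_0\Phi_{\gamma'}>2\Phi_\gamma$ on
$\Sigma_R$. Take $\Omega=B_1$ and $g=\delta\Phi_\gamma$, with $\delta$ small. By (C),
$\mathcal D_g$ has an element below $\delta\Phi_\gamma$ and an element above
$c_0\delta\Phi_{\gamma'}$. By statement 2, it contains a solution $u$ with
$$
\max_{\Sigma_R}u/\Phi_\gamma=2\delta .
$$
By quasiconvexity, $\max_{\Sigma_t}u/\Phi_\gamma$ is at most $2\delta$ for $t\le R$, and it is
nondecreasing for $t\ge R$.

We claim that $Y_u<d$ in $B_1\setminus\{0\}$ if $\delta$ is small. This is clear for $t\le R$. The
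function $n(t)=\min_{\Sigma_t}u/\Phi_{\gamma'}$ satisfies $n(R)<c_0\delta\le n(0)$. If $Y_u$ first
reaches the value $d$ on $\Sigma_{\bar t}$, then $1/n$ is quasiconvex on $[0,\bar t\,]$, so
$n(\bar t)\le n(R)$. By \eqref{grad}, $u\le C\delta r^{-\gamma'}$ on $\Sigma_{\bar t}$, with $C$
independent of $\delta$ and $\bar t$. Thus $d\le(C\delta)^{p-1}$, which is false for small
$\delta$. This proves the claim. The same argument now gives $u\le C\delta r^{-\gamma'}$ for all
$t\ge R$. The type of $u$ is therefore a root in $[\gamma,\gamma']$, and so it is $\gamma$.

Assume finally \eqref{osg}, and use the notation of Section 4 for this solution. By Lemma
\ref{touch}, $u/\Phi_\gamma$ has no local maximum. So $\uz(\cdot,0)$ is strictly increasing for
$t\ge R$, and $\uqq_j>0$ for $j\ge J$, with $J$ large. If $\uqq_{j+1}<\uqq_j$, Proposition
\ref{ricc}(ii) with $d=G(q)$ gives
$$
G(q)\ge(\uqq_j-\uqq_{j+1})/C_T\qquad\hbox{for all }q\in[\uqq_{j+1},\uqq_j].
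$$
These intervals cover $(0,\uqq_J]$, because $\uqq_j\to0$. Hence
$$
\infty=\int_0^{\uqq_J}\frac{q\,dq}{G(q)}\le C_T\sum_{j\ge J}\uqq_j ,
$$
and $\kappa(u)=\infty$ by \eqref{incr}.
\hfill$\Box$

\section{Proof of Theorems \ref{convex} and \ref{pucci}}

The constant in the case of a simple root $\beta$ comes from the following result. The function $W$
is defined in \eqref{y}.

\begin{prop}\label{const}
Let $\beta$ be a root. Assume that
$$
H(k)=\lim_{y\to0^+}\frac{m(\beta-ky,\,yW)-\mu}{y}
$$
exists for all $k\ge0$, and that $H>0$ in $[0,k_0)$ and $H<0$ in $(k_0,\infty)$, for some $k_0>0$.
Then every solution of type $\beta$ satisfies $u\sim\big((p-1)k_0\,t\big)^{-\beta/2}\Phi_\beta$.
\end{prop}

\begin{proof}
With $y,\tilde y$ as in \eqref{y}, we must show that $1/(t\,y(t))\to(p-1)k_0$.

Let $k>k_0$. For large $t$, Proposition \ref{ricc}(iii) applies with $q=-ky(t)$ and $V=y(t)W$. For
each fixed $s>0$ it gives
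$$
\frac1{\tilde y(t+s)}-\frac1{\tilde y(t)}\le(p-1)\big(ks+2C_0(k+1)\big)+o(1).
$$
We sum these inequalities, and then let $s\to\infty$ and $k\to k_0$. This yields
$\limsup1/(t\,y(t))\le(p-1)k_0$.

Let $0<k<k_0$. By Proposition \ref{hom}, the quotients defining $H$ are equi-Lipschitz. So they
converge uniformly on $[0,k]$, and $H\ge2c>0$ there. Take $T$ so large that $4C_0\le\eta Tc$, and
put $y_j=y(t_j)$ and $\nu_j=-\uqq_j/y_j$. Since $y$ is nonincreasing, $\nu_j\ge0$. Suppose that
$\nu_j\le k$ for some large $j$. With $q=\uqq_j$ and $V=y_jW$ we have
$$
E=-\big(H(\nu_j)+o(1)\big)y_j\le-c\,y_j\qquad\hbox{for }t_j\le t\le t_{j+2}.
$$
Proposition \ref{ricc}(i) gives $\nu_{j+1}\le(\nu_j-\eta c)\,y_j/y_{j+1}\le\nu_j-\eta c/2$.
Iterating, we reach a negative value, which is impossible. Thus $\nu_j>k$ for all large $j$, and by
\eqref{incr}
$$
\frac1{y_{j+1}}-\frac1{y_j}\ge(p-1)k\,(T-2C_0).
$$
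Summing, and letting $T\to\infty$ and $k\to k_0$, we get $\liminf1/(t\,y(t))\ge(p-1)k_0$.
\end{proof}

\subsection{Proof of Theorem \ref{convex}}

Since $m+\lambda\gamma^2$ is concave, the roots $\tau^\pm$ are simple if $\mu<\bar\mu$. If
$\mu=\bar\mu$, then $m(\tau^++\ep)\le\mu-\lambda\ep^2$ for all $\ep\in\R$. In both cases $m<\mu$
exactly outside $[\tau^-,\tau^+]$. Statements 1, 3, 4 and 6 are therefore contained in Theorem
\ref{main}. In particular, its statement 3 excludes the type $\beta$ when $\beta=\tau^+>\tau^-$.
All the behaviors occur by statement 4 of Theorem \ref{exist} and \eqref{dil}.

In case 2, $H$ exists and is concave, because $m(\gamma,V)$ is concave and Lipschitz. By statement
1 of Proposition \ref{hom}, $H(0)\ge\min W>0$ and $H(k)\le1-ck$. So Proposition \ref{const}
applies.

Solutions are $C^2$ and $F$ is subadditive. Hence two solutions $u,v$ satisfy
$\LL[v-u]\ge r^2(v^p-u^p)$. By Lemma \ref{touch},
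\begin{equation}\label{diff}
(v-u)/\Phi_{\tau^\pm}\ \hbox{ has no positive local maximum.}
\end{equation}
In case 5 all solutions are of type $\beta$. The bounds follow from Theorem \ref{main} and from
\eqref{low} with $n=2$. Given $u$ and $v$, we have $v_s\le u$ on a fixed small sphere if $s$ is
large. Since $(v_s-u)/\Phi_\beta\to0$ at the origin, \eqref{diff} gives $v_s\le u$ inside that
sphere. By \eqref{dil}, $\limsup v/u\le1$, and by symmetry $u\sim v$.

We turn to $\mathcal D_g$. If $\mu>\bar\mu$, uniqueness follows from \eqref{uniq}. If
$\mu\le\bar\mu$, then by \eqref{diff} at most one element of $\mathcal D_g$ is $o(\Phi_{\tau^+})$
at the origin. This gives uniqueness for $\beta\le\tau^+$. Together with \eqref{uniq}, it also
gives injectivity in case 4.

Let $\beta>\tau^+$. By (C), $\mathcal D_g$ has an element below $C\Phi_{\tau^-}$. Next, let $v$ be
any solution in a neighborhood of $\overline B_\rho\setminus\{0\}$, with
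$\overline B_\rho\subset\Omega$. Solve \eqref{eq} in $\Omega\setminus\overline B_{1/n}$ with data
$g$ on $\partial\Omega$ and $v$ on $\partial B_{1/n}$. The solutions $u^n$ lie below a fixed
multiple of $r^{-\beta}$. Thus $|u^n-v|\le C\Phi_{\tau^-}$ on $\partial B_\rho$ and, by
\eqref{diff}, in $B_\rho\setminus B_{1/n}$. In the limit we obtain $u\in\mathcal D_g$ with
$|u-v|\le C\Phi_{\tau^-}$ near $0$. Taking $v=U$ shows that $\mathcal D_g$ is not a point, so it is
an arc. Taking also $v\sim c\,\Phi_{\tau^+}$ gives surjectivity in case 4.
\hfill$\Box$

\subsection{Proof of Theorem \ref{pucci}}

Here $\Phi_\gamma=r^{-\gamma}$, and $U$ is the function in item 1. By \eqref{mpucci}, the graph of
$m$ consists of three concave parabolic arcs.

Let $\gamma<\beta$ be a root. Either $m<\mu$ to the left of $\gamma$, or the left derivative is
negative. In both cases $\kappa(u)>0$ for all solutions of type $\gamma$. A solution with
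$\kappa(u)<\infty$ exists by Theorems \ref{exist} and \ref{main}, except possibly when the left
derivative is negative and the right derivative is not. This can only happen for $\gamma=0$ and
$\mu=0$. In that case we use the solution of $F(D^2u)=u^p$ in the whole of $B_1$ with boundary
value $1$, which is positive by the strong maximum principle.

Condition \eqref{osg} holds exactly when the right derivative of $m$ vanishes at $\gamma$. Then
$\gamma>-1$, and $\gamma$ is the vertex of the corresponding parabola. Let $w=r^{-\gamma}h(t)$. If
$\gamma\ge0$ and $w$ is convex and decreasing in $r$, or if $\gamma<0$ and $w$ is concave and
increasing, a direct computation gives
\begin{equation}\label{vertex}
\LL[w]=a'\,r^{-\gamma}h''(t),
\end{equation}
with $a'=a$ and $a'=b$ respectively. Take $0<\sigma<2-(p-1)\gamma$. By \eqref{vertex},
$(t+e^{-\sigma t})r^{-\gamma}$ is a subsolution and $(t+1)r^{-\gamma}$ is a supersolution for large
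$t$. So there is a solution asymptotic to $t\,r^{-\gamma}$. By statement 1 of Theorem \ref{main},
every solution of type $\gamma$ with $\kappa(u)=\infty$ is as in item 3. All constants $c>0$ occur
in items 2 and 3, by \eqref{dil}.

Let now $\beta$ be a root. By Theorems \ref{main} and \ref{exist}, solutions of type $\beta$ exist
if and only if $m'(\beta)\ge0$. If $m'(\beta)>0$, we have $W\equiv1$ and $H(k)=1-k\,m'(\beta)$, and
Proposition \ref{const} gives item 4.

If $m'(\beta)=0$, then \eqref{vertex} holds with $\gamma=\beta$ and $a'=a$, as long as
$(|h'|+|h''|)/h$ is small. The function $h_0(t)=(a\beta(\beta+1))^{\beta/2}t^{-\beta}$ solves
$ah_0''=h_0^p$. Let $u$ be of type $\beta$. Fix a large $R$, then $t^*\ge0$, and then $R'\ge R$,
such that $h_0(R')\le r^\beta u\le h_0(R)$ on $\Sigma_{t^*}$. For small $\ep>0$, the functions
$$
\underline w=r^{-\beta}h_0(t-t^*+R')\,e^{-\ep t},\qquad
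\overline w=r^{-\beta}\big(h_0(t-t^*+R)+\ep\big)
$$
are a sub- and a supersolution for $t\ge t^*$. Moreover $\underline w/u\to0$ and
$u/\overline w\to0$ at the origin. Proposition \ref{comp} gives $\underline w\le u\le\overline w$,
and item 5 follows by letting $\ep\to0$.
\hfill$\Box$

\begin{rema}\label{examples}
{\rm Two examples show that the form of Theorem \ref{main} is needed, even for radial solutions of
rotationally invariant equations.

\emph{The number of types can be arbitrarily large.} Let $Z\subset(0,\beta)$ be finite, $\mu=1$ and
$$
F(X)=\min_{\zeta\in Z}\ \frac1{\zeta^2}\Big(\tr X^+-\frac{2\zeta+1}{N-1}\tr X^-\Big).
$$
Then $m(\gamma)=1-\min_{\zeta\in Z}(1-\gamma/\zeta)^2$ for $\gamma>0$. By Theorem \ref{exist},
every $\zeta\in Z$ is the type of a solution.

\emph{The factor $\ell$ can be any power of $|\log r|$.} Let $\mu>0$, $0<\gamma<\beta$, $k\ne0$ and
$u=r^{-\gamma}t^k$. Put
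$$
Q=-\frac{ru'}u=\gamma+\frac kt,\qquad
\rho=-\frac{ru''}{u'}=Q+1+\frac{\dot Q}Q,\qquad P=\frac{Y_u-\mu}Q,
$$
where the dot denotes $d/dt$. As $t\to\infty$ we have $\dot\rho/\dot Q\to1$ and
$\dot P/\dot Q\to\mu/\gamma^2$. For large $t$, therefore, $P=h(\rho)$, where $h$ is $C^1$ on a
short closed interval with endpoint $\gamma+1$. On this interval $h'>0$ and $h-\rho h'<0$. Extend
$h$ to a $C^1$ function which is affine on both sides of the interval, and let $f(A,B)=B\,h(A/B)$,
extended by continuity to $B=0$. Both $\partial_Af$ and $-\partial_Bf$ lie between positive
constants. Hence
$$
F(X)=f\Big(\tr X^+,\frac{\tr X^-}{N-1}\Big)
$$
satisfies \eqref{H} for suitable $\lambda,\Lambda$. By construction, $u$ solves \eqref{eq} near the
origin.}
\end{rema}

\begin{thebibliography}{99}

\bibitem{ASS1} S.N. Armstrong, B. Sirakov, C.K. Smart, \emph{Fundamental solutions of homogeneous
fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 737--777.

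\bibitem{ASS2} S.N. Armstrong, B. Sirakov, C.K. Smart, \emph{Singular solutions of fully nonlinear
elliptic equations and applications}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 345--394.

\bibitem{BVC} M.-F. Bidaut-V\'eron, H. Chen, \emph{A quasilinear elliptic equation with absorption
term and Hardy potential}, arXiv:2410.11659.

\bibitem{BDL1} I. Birindelli, F. Demengel, F. Leoni, \emph{Principal eigenvalues and eigenfunctions
for fully nonlinear equations in punctured balls}, J. Math. Pures Appl. \textbf{186} (2024),
74--102.

\bibitem{BDL2} I. Birindelli, F. Demengel, F. Leoni, \emph{Radial singular solutions of fully
nonlinear equations in punctured balls}, arXiv preprint, August 2024.

\bibitem{BDL3} I. Birindelli, F. Demengel, F. Leoni, \emph{Radial solutions of truncated Laplacian
equations in punctured balls}, arXiv:2507.22540.

\bibitem{BV} H. Brezis, L. V\'eron, \emph{Removable singularities for some nonlinear elliptic
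equations}, Arch. Ration. Mech. Anal. \textbf{75} (1980/81), 1--6.

\bibitem{CC} L. Caffarelli, X. Cabr\'e, Fully nonlinear elliptic equations, Amer. Math. Soc.
Colloq. Publ. 43, 1995.

\bibitem{Ci} F.C. C\^irstea, \emph{A complete classification of the isolated singularities for
nonlinear elliptic equations with inverse square potentials}, Mem. Amer. Math. Soc. \textbf{227}
(2014), no. 1068.

\bibitem{CF} F.C. C\^irstea, M. F\u{a}rc\u{a}\c{s}eanu, \emph{Sharp existence and classification
results for nonlinear elliptic equations in $\R^N\setminus\{0\}$ with Hardy potential},
arXiv:2009.00157.

\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of
second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{D} F. Demengel, \emph{Superlinear problems related to fully non linear singular or
degenerate operators in punctured balls}, arXiv:2611.10874.

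\bibitem{FQ} P. Felmer, A. Quaas, \emph{Fundamental solutions and two properties of elliptic
maximal and minimal operators}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5721--5736.

\bibitem{FP} M. Fraas, Y. Pinchover, \emph{Positive Liouville theorems and asymptotic behavior for
$p$-Laplacian type elliptic equations with a Fuchsian potential}, arXiv:1003.5452.

\bibitem{GS} D. Gilbarg, J. Serrin, \emph{On isolated singularities of solutions of second order
elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem{GV} B. Guerch, L. V\'eron, \emph{Local properties of stationary solutions of some
nonlinear singular Schr\"odinger equations}, Rev. Mat. Iberoamericana \textbf{7} (1991), 65--114.

\bibitem{La1} D.A. Labutin, \emph{Removable singularities for fully nonlinear elliptic equations},
Arch. Ration. Mech. Anal. \textbf{155} (2000), 201--214.

\bibitem{La2} D.A. Labutin, \emph{Isolated singularities for fully nonlinear elliptic equations},
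J. Differential Equations \textbf{177} (2001), 49--76.

\bibitem{QS} A. Quaas, B. Sirakov, \emph{Principal eigenvalues and the Dirichlet problem for fully
nonlinear elliptic operators}, Adv. Math. \textbf{218} (2008), 105--135.

\bibitem{V} L. V\'eron, \emph{Singular solutions of some nonlinear elliptic equations}, Nonlinear
Anal. \textbf{5} (1981), 225--242.

\bibitem{WD} L. Wei, Y. Du, \emph{Exact singular behavior of positive solutions to nonlinear
elliptic equations with a Hardy potential}, J. Differential Equations \textbf{262} (2017),
3864--3886.

\end{thebibliography}
\end{document}
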